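\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\Large\bf A short proof of the incompressible limit\\
for tumor growth with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a growing tissue moves according to Brinkman's law, the stiff pressure
limit leads to a free boundary problem with a discontinuous pressure. Perthame
and Vauchelet justified this limit by means of a kinetic formulation, which they
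used to exclude oscillations of the pressure.

We give a short and self-contained proof of their theorem. It uses only the
equation satisfied by the powers of the density. The square gives compactness of
the density, and the large powers give two relations from which compactness of
the pressure follows by monotonicity. No characteristics, Young measures or time
estimates on the potential are needed. The proof applies to all strongly
convergent initial densities, whether or not they are well prepared.
\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 35B25; 35Q92; 35R35; 92C10.

\section{The tumor model with Brinkman's law}

We study the model of \cite{PV}, in which a cell density $n_k(x,t)\ge0$, with
$x\in\R^d$, is carried by the velocity $-\nabla W_k$ and grows at a rate that
depends on the pressure $p_k$:
\begin{gather}
\p_t n_k-\dv(n_k\nabla W_k)=n_kG(p_k),\label{eq:n}\\
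-\nu\Delta W_k+W_k=p_k,\qquad
p_k=\Pi_k(n_k):=\frac{k}{k-1}\,n_k^{k-1},\qquad k>2.\label{eq:W}
\end{gather}
The viscosity $\nu>0$ is fixed. The growth rate satisfies
\begin{equation}\label{hypG}
G\in C^1(\R),\qquad G'\le-\alpha<0,\qquad G(P_M)=0\quad\text{for some }P_M>0,
\end{equation}
and the initial data satisfy, with $C$ independent of $k$,
\begin{equation}\label{id1}
n_k^0\ge0,\qquad \Pi_k(n_k^0)\le P_M,\qquad \|n_k^0\|_{L^1(\R^d)}\le C.
\end{equation}
By a solution we mean a nonnegative distributional solution which, for each $k$
and $T$, belongs to $L^\infty((0,T);L^1\cap L^\infty(\R^d))$, the potential
$W_k$ being the bounded solution of \eqref{eq:W}. No bound uniform in $k$ is
assumed.

The question is to describe the limit $k\to\infty$. Formally, the pressure solves
\begin{equation}\label{defQ}
\p_tp_k-\nabla p_k\cdot\nabla W_k=\frac{k-1}{\nu}\,p_kQ_k,\qquad
Q_k:=W_k-p_k+\nu G(p_k)=\nu\big(\Delta W_k+G(p_k)\big).
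\end{equation}
By \eqref{hypG}, $I-\nu G$ is an increasing bijection of $\R$ which is negative
at $0$. Hence
\[
H:=(I-\nu G)^{-1}\quad\text{is increasing, and}\quad H(0)>0 .
\]
The right-hand side of the pressure equation vanishes for $p_k=0$ and for
$p_k=H(W_k)$. The difficulty is to show that $p_k$ does not oscillate between
these two values.

In \cite{PV} the data are well prepared: for some open set $\Omega^0$, and with
$W^0_\infty\ge0$ the limiting initial potential,
\begin{equation}\label{id2}
\Pi_k(n_k^0)\to H(W_\infty^0)\quad\text{a.e. in }\Omega^0,\qquad
n_k^0=0\quad\text{in }\R^d\setminus\Omega^0 .
\end{equation}
We only ask that
\begin{equation}\label{id3}
n_k^0\to n_\infty^0\quad\text{in }L^1_{loc}(\R^d).
\end{equation}
Assumptions \eqref{id1} and \eqref{id2} imply \eqref{id3} with
$n^0_\infty=\one_{\Omega^0}$. Indeed, the functions
$n_k^0=\big(\frac{k-1}{k}\Pi_k(n_k^0)\big)^{1/(k-1)}$ are uniformly bounded, and
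they tend to $1$ a.e.\ in $\Omega^0$ because $H(W^0_\infty)\ge H(0)>0$. The
following statement therefore contains \cite[Theorem 1.1]{PV}.

\begin{theorem}\label{th:lim}
Assume \eqref{hypG}, \eqref{id1} and \eqref{id3}, and let $(n_k,p_k,W_k)$ solve
\eqref{eq:n}--\eqref{eq:W}. There is a subsequence along which, for every $T>0$,
\begin{gather*}
n_k\to n_\infty\quad\text{and}\quad p_k\to p_\infty
\quad\text{in }L^1_{loc}([0,T]\times\R^d),\\
W_k\to W_\infty\quad\text{in }L^1\big((0,T);W^{1,q}_{loc}(\R^d)\big),
\quad 1\le q\le\infty .
\end{gather*}
The limits $n_\infty$ and $p_\infty$ belong to
$L^1\cap L^\infty((0,T)\times\R^d)$, and
\begin{gather}
\p_tn_\infty-\dv(n_\infty\nabla W_\infty)=n_\infty G(p_\infty),\qquad
n_\infty(t=0)=n^0_\infty,\label{lim:n}\\
-\nu\Delta W_\infty+W_\infty=p_\infty,\label{lim:W}\\
p_\infty=H(W_\infty)\one_{\{p_\infty>0\}},\qquad
p_\infty(1-n_\infty)=0\quad\text{a.e.},\label{lim:p}\\
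p_\infty\big(p_\infty-W_\infty-\nu G(p_\infty)\big)=0\quad\text{a.e.}
\label{lim:comp}
\end{gather}
Moreover, $\{p_\infty>0\}=\{n_\infty=1\}$ up to a null set.
\end{theorem}

The proof in \cite{PV} starts from a bound on $k\iint p_k|Q_k|$, which yields
time regularity for $W_k$. It then describes the oscillations of $p_k$ by a
kinetic equation and removes them along the DiPerna--Lions flow. Kim and Turanova
\cite{KT}, under different assumptions on the data, combine the estimates of
\cite{PV} with viscosity solutions and obtain locally uniform convergence away
from the interface. For two species, D\k{e}biec and Schmidtchen \cite{DS} use $BV$
bounds in dimension one. In any dimension, D\k{e}biec, Perthame, Schmidtchen and
Vauchelet \cite{DPSV} combine the kinetic formulation with a nonlocal compactness
criterion of the type used in \cite{BJ}. In view of \cite{DS,DPSV}, we claim no
priority for dropping \eqref{id2}; our contribution is the proof.

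The idea is that $n_k^mQ_k$ is of size $1/m$ in the sense of distributions,
uniformly in $k$. Taking $m=k-1$ gives $p_kQ_k\wto0$. Once the density is known
to converge strongly, we can instead send $k\to\infty$ first and $m\to\infty$
afterwards, and this gives $p_\infty Q_k\wto0$. Thus $(p_k-p_\infty)Q_k\wto0$.
Since $-Q_k$ is a strongly monotone function of $p_k$ in $L^2$, the pressure
converges strongly.

The individual tools are classical. Renormalization is due to DiPerna and Lions
\cite{DL}. Comparing the weak limit of a convex function of the density with the
renormalized limit equation is the method of Lions \cite{Lions} for compressible
fluids. It was applied to congestion limits by Lions and Masmoudi \cite{LM}, who
also used large powers of the density to find the constraint on the saturated
set. For a Navier--Stokes model, Vauchelet and Zatorska \cite{VZ} point out that a
growth term obstructs this method; in the present limit that term turns out to
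have a good sign. The monotonicity argument goes back to Minty \cite{Minty}.
Related comparisons give compactness of $\nabla p_k$ for Darcy's law ($\nu=0$),
see \cite{LX,David}. Finally, David, Jacobs and Kim \cite{DJK} use the equations
for convex functions of the density, and the sign \eqref{sign} below, to study
the limit $\nu\to0$.

Theorem~\ref{th:lim} is proved in Section~\ref{sec:proof}, without relying on any
of these works. Section~\ref{sec:patch} returns to the data \eqref{id2}, and
Section~\ref{sec:concl} contains concluding remarks.

\section{Proof of the incompressible limit}\label{sec:proof}

We first derive the estimates, then treat the density, and finally the pressure.

It is convenient to normalize the density. We have
$\Pi_k(n)=P_M(n/N_k)^{k-1}$, where
$N_k=\big(\frac{k-1}{k}P_M\big)^{1/(k-1)}\to1$. Replacing $n_k$ by $n_k/N_k$,
with $p_k$ and $W_k$ unchanged, affects neither \eqref{eq:n}, nor \eqref{id3},
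nor the conclusions of the theorem. So from now on
\begin{equation}\label{norm}
p_k=P_M\,n_k^{k-1},\qquad 0\le n_k^0\le1,\qquad \|n_k^0\|_{L^1}\le C.
\end{equation}

\subsection{Estimates}

We have $W_k=K\star p_k$, with convolution in $x$ and
\[
K(x)=\int_0^\infty e^{-s}(4\pi\nu s)^{-d/2}e^{-|x|^2/(4\nu s)}\,ds .
\]
This kernel is even and nonnegative, $\int K=1$, and $\nabla K\in L^1(\R^d)$. If
$p\in L^\infty((0,T);L^1\cap L^\infty)$ and $W=K\star p$, then $W$, $\nabla W$ and
$\Delta W=(W-p)/\nu$ are bounded. By Plancherel's identity, also
$D^2W\in L^\infty((0,T);L^2)$.

For such a $W$ and bounded $u,f,u^0$, the problem
\begin{equation}\label{cont}
\p_tu-\dv(u\nabla W)=f,\qquad u(t=0)=u^0,
\end{equation}
means that, for all $\vp\in C_c^\infty(\R^d)$ and a.e.\ $t$,
\begin{equation}\label{weak}
\int u(t)\vp-\int u^0\vp=\int_0^t\!\!\int\big(f\vp-u\nabla W\cdot\nabla\vp\big).
\end{equation}
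We fix $\phi\in C_c^\infty(\R^d)$ with $0\le\phi\le1$ and $\phi=1$ on the unit
ball, and set $\phi_r=\phi(\cdot/r)$. When $u$, $f$ and $u^0$ are integrable, we
may take $\vp=1$ in \eqref{weak}, by using $\phi_r$ and letting $r\to\infty$.

The next lemma is the chain rule of \cite{DL}. We recall its proof, which is
brief for bounded solutions.

\begin{lemma}[Chain rule]\label{lem:chain}
In this setting, let $u\ge0$ solve \eqref{cont} and let $m\ge1$ be real. Then
\[
\p_tu^m-\dv(u^m\nabla W)=mu^{m-1}f+(m-1)u^m\Delta W,\qquad u^m(t=0)=(u^0)^m .
\]
\end{lemma}

\begin{proof}
Let $b=\nabla W$ and let $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ be a standard
mollifier in $x$. The function $u_\eps=\rho_\eps\star u$ is Lipschitz in $(x,t)$,
equals $\rho_\eps\star u^0$ at $t=0$, and solves
$\p_tu_\eps-\dv(u_\eps b)=\rho_\eps\star f+r_\eps$, where
\[
r_\eps=\int u(x-\eps z,t)\,\frac{b(x-\eps z,t)-b(x,t)}{\eps}\cdot\nabla\rho(z)\,dz
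-u_\eps\dv b .
\]
Since $Db\in L^2$, the difference quotient tends to $-(z\cdot\nabla)b$ in $L^2$,
with norm at most $|z|\,\|Db\|_{L^2}$. Also $u(\cdot-\eps z)\to u$ in
$L^2_{loc}$, and $\int z_j\p_i\rho=-\delta_{ij}$. Hence
$r_\eps\to u\dv b-u\dv b=0$ in $L^1_{loc}([0,T]\times\R^d)$. Now multiply the
equation for $u_\eps$ by $mu_\eps^{m-1}$, use the ordinary chain rule, and let
$\eps\to0$ in the weak form.
\end{proof}

Applied to \eqref{eq:n}, the lemma gives the identity on which the proof rests:
for all $m\ge1$,
\begin{equation}\label{power}
\p_tn_k^m-\dv(n_k^m\nabla W_k)
=n_k^m\big(mG(p_k)+(m-1)\Delta W_k\big)
=\frac m\nu\,n_k^mQ_k-n_k^m\Delta W_k .
\end{equation}

\begin{lemma}[A priori estimates]\label{lem:est}
With constants independent of $k$, we have
\begin{gather}
0\le n_k\le1,\qquad 0\le p_k\le P_Mn_k,\qquad
\|n_k(t)\|_{L^1}\le Ce^{G(0)t},\label{est1}\\
0\le(1-n_k)p_k\le P_M/k,\label{est2}
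\end{gather}
and $W_k,\nabla W_k,\Delta W_k,Q_k$ are bounded in
$L^\infty((0,\infty)\times\R^d)$. Moreover, for all $\vp\in C_c^\infty(\R^d)$,
$0\le t\le T$ and $m\ge1$,
\begin{equation}\label{key}
\Big|\int_0^t\!\!\int n_k^mQ_k\,\vp\Big|\le\frac{C(\vp,T)}{m},
\end{equation}
where $C(\vp,T)$ depends neither on $k$ nor on $m$.
\end{lemma}

\begin{proof}
{\bf 1st step. Bounds on the density.}
Since $K$ is even and has mass one,
\begin{equation}\label{sign}
\int n_k^m\Delta W_k=-\frac1{2\nu}\iint K(x-y)\big(n_k^m(x)-n_k^m(y)\big)
\big(p_k(x)-p_k(y)\big)\,dx\,dy\le0 .
\end{equation}
The inequality holds because $n_k^m$ and $p_k$ are both increasing functions of
$n_k$. We also have $n_k^mG(p_k)\le G(0)n_k$, since $G(p_k)\le G(0)$ everywhere
and $G(p_k)<0$ where $n_k>1$. Integrating \eqref{power}, we obtain
\[
\int n_k^m(t)\le\int n_k^0+mG(0)\int_0^t\!\!\int n_k .
\]
For $m=1$, Gronwall's lemma gives the $L^1$ bound. It follows that
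$\int n_k^m(t)\le Cme^{G(0)t}$. Taking $m$-th roots and letting $m\to\infty$ gives
$n_k\le1$. The bound on $p_k$ follows from \eqref{norm}, and the bounds on
$W_k,\nabla W_k,\Delta W_k,Q_k$ from that on $p_k$. Estimate \eqref{est2} is the
inequality $(1-s)s^{k-1}\le1/k$ for $0\le s\le1$.

\smallskip\noindent{\bf 2nd step. Proof of \eqref{key}.}
For a.e.\ $t$, the weak form of \eqref{power} reads
\[
\frac m\nu\int_0^t\!\!\int n_k^mQ_k\vp=\int\big(n_k^m(t)-(n_k^0)^m\big)\vp
+\int_0^t\!\!\int n_k^m\big(\nabla W_k\cdot\nabla\vp+\vp\,\Delta W_k\big).
\]
As $0\le n_k\le1$, the right-hand side is bounded independently of $k$ and $m$.
The left-hand side is continuous in $t$, so the bound holds for every $t\le T$.
\end{proof}

We extract a subsequence such that, weakly-$\star$ in
$L^\infty((0,\infty)\times\R^d)$,
\[
n_k\wto n_\infty,\qquad n_k^2\wto\sigma,\qquad p_k\wto p_\infty,\qquad
G(0)-G(p_k)\wto g,\qquad Q_k\wto\overline Q,
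\]
and we set $W_\infty=K\star p_\infty$, which is \eqref{lim:W}. Since
$0\le G(0)-G(p_k)\le Cp_k$, the bounds \eqref{est1} give
\[
0\le n_\infty^2\le\sigma\le n_\infty\le1,\qquad 0\le p_\infty\le P_Mn_\infty,
\qquad 0\le g\le Cn_\infty .
\]
All the functions in these inequalities belong to
$L^\infty((0,T);L^1\cap L^\infty)$ for every $T$.

\subsection{The density does not oscillate}

\begin{lemma}[Strong convergence of $n_k$]\label{lem:n}
For every $T>0$, $n_k\to n_\infty$ in $L^2_{loc}([0,T]\times\R^d)$. Moreover,
$p_\infty(1-n_\infty)=0$ a.e.
\end{lemma}

\begin{proof}
We show that $\delta:=\sigma-n_\infty^2\ge0$, which is the weak limit of
$(n_k-n_\infty)^2$, vanishes.

\smallskip\noindent{\bf 1st step. Products with the potential.}
Let $(v_k,v)$ be either $(n_k,n_\infty)$ or $(n_k^2,\sigma)$. For
$\vp\in C_c^\infty(\R^d)$, equation \eqref{power} shows that the functions
$t\mapsto\int v_k(t)\vp$ agree a.e.\ with uniformly Lipschitz functions. By
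Ascoli's theorem they converge a.e.\ to their weak limit $\int v(t)\vp$. Since
$0\le v_k\le1$ and $L^1$ is separable, we deduce that for a.e.\ $t$,
$v_k(t)\wto v(t)$ weakly-$\star$ in $L^\infty(\R^d)$.

Let $L\in L^1(\R^d)$ be $K$ or $\p_iK$. For a.e.\ $t$ and every $y$, it follows
that
\[
\Phi_k(y,t):=\int L(x-y)\vp(x)v_k(x,t)\,dx\ \longrightarrow\
\Phi(y,t):=\int L(x-y)\vp(x)v(x,t)\,dx .
\]
These functions are dominated by $\int|L(x-y)\vp(x)|\,dx$, which is integrable in
$y$. So $\Phi_k\to\Phi$ in $L^1((0,T)\times\R^d)$, and for all $t\le T$,
\[
\int_0^t\!\!\int\vp\,v_k\,(L\star p_k)=\int_0^t\!\!\int p_k\Phi_k
\ \longrightarrow\ \int_0^t\!\!\int p_\infty\Phi
=\int_0^t\!\!\int\vp\,v\,(L\star p_\infty).
\]
We may thus pass to the limit in $v_kW_k$ and $v_k\nabla W_k$ in the weak form
\eqref{weak}.

\smallskip\noindent{\bf 2nd step. Equation for $\delta$.}
By \eqref{est2}, for $m=1,2$ the functions $(1-n_k^m)p_k$ and
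$(1-n_k^m)(G(0)-G(p_k))$ tend to zero uniformly. Therefore
\[
n_k^2p_k\wto p_\infty,\qquad n_kG(p_k)\wto G(0)n_\infty-g,\qquad
n_k^2G(p_k)\wto G(0)\sigma-g .
\]
We pass to the limit in \eqref{power} for $m=1$ and $m=2$, writing
$\Delta W_k=(W_k-p_k)/\nu$, and find
\begin{align}
\p_tn_\infty-\dv(n_\infty\nabla W_\infty)&=G(0)n_\infty-g,\label{eq:ninf}\\
\p_t\sigma-\dv(\sigma\nabla W_\infty)&=2\big(G(0)\sigma-g\big)
+\frac{\sigma W_\infty-p_\infty}{\nu}.\notag
\end{align}
By \eqref{id3}, the initial data are $n^0_\infty$ and $(n^0_\infty)^2$. On the
other hand, Lemma~\ref{lem:chain} applied to \eqref{eq:ninf} gives
\[
\p_tn_\infty^2-\dv(n_\infty^2\nabla W_\infty)
=2n_\infty\big(G(0)n_\infty-g\big)+n_\infty^2\,\frac{W_\infty-p_\infty}{\nu},
\]
again with initial datum $(n^0_\infty)^2$. Subtracting, we get $\delta(t=0)=0$ and
\[
\p_t\delta-\dv(\delta\nabla W_\infty)
=\Big(2G(0)+\frac{W_\infty}{\nu}\Big)\delta
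-2(1-n_\infty)g-\frac{(1-n_\infty^2)p_\infty}{\nu}.
\]

\smallskip\noindent{\bf 3rd step. Conclusion.}
The last two terms are nonpositive and $W_\infty\le P_M$. Integrating, we obtain
$\int\delta(t)\le(2G(0)+P_M/\nu)\int_0^t\!\int\delta$, so $\delta=0$ by Gronwall's
lemma. This is the strong convergence of $n_k$. We can now pass to the limit in
\eqref{est2}, which gives $p_\infty(1-n_\infty)=0$.
\end{proof}

\subsection{Monotonicity and convergence of the pressure}

\begin{lemma}[Strong convergence of $p_k$]\label{lem:p}
We have $\overline Q=0$ a.e.\ on $\{n_\infty=1\}$. For every $T>0$,
$p_k\to p_\infty$ in $L^2_{loc}([0,T]\times\R^d)$.
\end{lemma}

\begin{proof}
{\bf 1st step. Two limits in \eqref{key}.}
Let $\vp\in C_c^\infty(\R^d)$. The choice $m=k-1$ gives
\begin{equation}\label{pQ}
\int_0^T\!\!\int p_kQ_k\,\vp\longrightarrow0 .
\end{equation}
Next we fix $m$ and let $k\to\infty$. By Lemma~\ref{lem:n}, $n_k^m\to n_\infty^m$
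in $L^1_{loc}$, so $|\int_0^t\!\int n_\infty^m\overline Q\vp|\le C(\vp,T)/m$.
Letting $m\to\infty$, we find
$\int_0^t\!\int\one_{\{n_\infty=1\}}\overline Q\vp=0$ for all $t$ and $\vp$. This
proves the first assertion.

Since $p_\infty$ vanishes outside $\{n_\infty=1\}$, we have
$p_\infty\overline Q=0$. Set
\[
u_k=p_k-p_\infty,\qquad Q_\infty=W_\infty-p_\infty+\nu G(p_\infty).
\]
Using $u_k\wto0$, then \eqref{pQ}, then $Q_k\wto\overline Q$, we obtain
\begin{equation}\label{minty}
\int_0^T\!\!\int u_k(Q_\infty-Q_k)\vp
=\int_0^T\!\!\int u_kQ_\infty\vp-\int_0^T\!\!\int p_kQ_k\vp
+\int_0^T\!\!\int p_\infty Q_k\vp\longrightarrow0 .
\end{equation}

\smallskip\noindent{\bf 2nd step. Monotonicity.}
We have $Q_\infty-Q_k=\nu\big(G(p_\infty)-G(p_k)\big)+u_k-K\star u_k$. Since $K$
is a probability density, $2u_k\,(K\star u_k)\le u_k^2+K\star u_k^2$. Together
with $G'\le-\alpha$, this gives
\[
u_k(Q_\infty-Q_k)\ \ge\ \nu\alpha\,u_k^2+\frac12\big(u_k^2-K\star u_k^2\big)
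=\nu\alpha\,u_k^2-\frac\nu2\,\Delta(K\star u_k^2).
\]
We test this inequality against $\phi_r$ and use \eqref{minty}. By \eqref{est1},
$\int_0^T\!\int K\star u_k^2=\int_0^T\!\int u_k^2\le C(T)$. Hence, for
$r\ge r_0>0$,
\[
\alpha\limsup_{k\to\infty}\int_0^T\!\!\int_{|x|\le r_0}u_k^2
\le\frac{C(T)}{2}\,\|\Delta\phi_r\|_{L^\infty}
=\frac{C(T)\,\|\Delta\phi\|_{L^\infty}}{2r^2}.
\]
Letting $r\to\infty$ with $r_0$ fixed completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:lim}}

Lemmas~\ref{lem:n} and~\ref{lem:p} give the strong convergence of $n_k$ and
$p_k$, and we have already seen that the limits belong to $L^1\cap L^\infty$.
After a further extraction, both sequences converge a.e.\ in
$(0,\infty)\times\R^d$.

Let $L$ be $K$ or $\p_iK$. For a.e.\ $t$, dominated convergence shows that
$L\star(p_k-p_\infty)(t)\to0$ at every point. The convergence is locally uniform,
because these functions have the common modulus of continuity
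$P_M\|L(\cdot+h)-L\|_{L^1}$. They are also uniformly bounded, so integration in
time gives $W_k\to W_\infty$ in $L^1((0,T);W^{1,\infty}_{loc})$. This covers all
$1\le q\le\infty$.

We now have $n_kG(p_k)\to n_\infty G(p_\infty)$ a.e., so \eqref{eq:ninf} is
\eqref{lim:n}. Equation \eqref{lim:W} holds by the definition of $W_\infty$.
Finally, $\overline Q=Q_\infty$. On $\{n_\infty=1\}$, Lemma~\ref{lem:p} gives
$Q_\infty=0$, that is, $p_\infty=H(W_\infty)\ge H(0)>0$. On $\{n_\infty<1\}$,
Lemma~\ref{lem:n} gives $p_\infty=0$. This proves \eqref{lim:p},
\eqref{lim:comp} and the equality $\{p_\infty>0\}=\{n_\infty=1\}$. \qed

\section{Well-prepared data and the moving tumor}\label{sec:patch}

For the data \eqref{id2}, the limit describes a set moving with the velocity
$-\nabla W_\infty$; compare \cite[Lemma 2.3]{PV} and \cite{KT}. This fact played
no role above, and it can be recovered from the limit equations.

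\begin{proposition}
If $n_\infty^0=\one_{\Omega^0}$, then $n_\infty=\one_{\{p_\infty>0\}}$ a.e., and
$\p_tn_\infty-\nabla W_\infty\cdot\nabla n_\infty=0$ in the weak sense.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:lim},
$Q_\infty=(W_\infty+\nu G(0))\one_{\{n_\infty<1\}}\ge0$. The function
$z=n_\infty-n_\infty^2\ge0$ vanishes initially, and \eqref{lim:n} and
Lemma~\ref{lem:chain} give
\[
\p_tz-\dv(z\nabla W_\infty)=zG(p_\infty)-\frac1\nu\,n_\infty^2Q_\infty\le G(0)z .
\]
By Gronwall's lemma $z=0$, so
$n_\infty=\one_{\{n_\infty=1\}}=\one_{\{p_\infty>0\}}$. Then $n_\infty Q_\infty=0$,
and \eqref{lim:n} becomes
$\p_tn_\infty-\dv(n_\infty\nabla W_\infty)+n_\infty\Delta W_\infty=0$. This is the
weak form of the transport equation.
\end{proof}

\section{Conclusion}\label{sec:concl}

The incompressible limit follows from the identity \eqref{power}. Integrated in
space, it gives the uniform bounds. With $m=2$, it propagates the compactness of
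the initial density. With $m=k-1$ and with $m\to\infty$, it gives the two
relations needed to exploit the monotonicity of $p\mapsto p-K\star p-\nu G(p)$.
Compactness of the potential, which is the starting point in \cite{PV,KT}, is
obtained here at the end as a consequence.

The argument is qualitative. It gives neither a rate nor the uniform convergence
of \cite{KT}. The Gronwall constant in Lemma~\ref{lem:n} grows like $1/\nu$, so the
joint limit with vanishing viscosity requires other ideas, for which we refer to
\cite{DJK}.

\end{document}
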